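\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gbar}[1]{\overline{G}_{#1}}
\newcommand{\pbar}[1]{\overline{p}_{#1}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\begin{document}

\title{$k$-run overpartitions and a mock theta inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of Bringmann, Holroyd, Mahlburg, and Vlasenko for the number of $k$-run overpartitions. We show that on the interval $(0,1)$ the generating function, divided by an explicit infinite product, lies between a value of Ramanujan's mock theta function $\phi$ and the constant $2$. These bounds have the same limit at $1$, and both come from one telescoping sum. They replace the Constant Term Method and the stationary phase analysis of the original proof. The coefficients are then recovered by dominated convergence, without a Tauberian theorem.
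\end{abstract}

\maketitle

\section{Introduction and statement of results}

A \emph{partition} of $n$ is a way of writing $n$ as an unordered sum of positive integers, called parts. Restrictions on consecutive parts go back to MacMahon \cite{Mac}, who enumerated the partitions in which no two parts differ by one. Holroyd, Liggett, and Romik \cite{HLR} forbade $k$ consecutive part sizes and found the logarithmic growth rate of the resulting counting function. Andrews \cite{And05} wrote its generating function as a double $q$-series and conjectured a precise asymptotic formula, which was proved by Kane and Rhoades \cite{KR}.

Our subject is the analog for overpartitions that was introduced by Bringmann, Holroyd, Mahlburg, and Vlasenko \cite{BHMV}. In an \emph{overpartition} \cite{CL}, at most one part of each size carries an overline. Fix $k\geq1$. An overpartition is a \emph{(lower) $k$-run overpartition} if each of its overlined parts belongs to a run of parts $\ov{j+1},\dots,\ov{j+k}$, with $j\geq0$, such that there is no part of size $j$ and no part $\ov{j+k+1}$. Let $\pbar{k}(n)$ count those of size $n$, and put
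\[
\Gbar{k}(q):=\sum_{n\geq0}\pbar{k}(n)q^n\qquad(|q|<1).
\]

\begin{example}
We have $\pbar{2}(6)=14$. Besides the $11$ ordinary partitions of $6$, there are
\[
3+\ov2+\ov1,\qquad 2+\ov2+1+\ov1,\qquad \ov2+1+1+1+\ov1.
\]
The overpartition $\ov3+\ov2+1$ is excluded by its part $1$.
\end{example}

We give a new proof of the main result of \cite{BHMV}.

\begin{theorem}[Bringmann, Holroyd, Mahlburg, and Vlasenko]\label{T:main}
For every $k\geq1$, as $n\to\infty$,
\[
\pbar{k}(n)\sim\frac{1}{2\sqrt6\,n}\sqrt{1+\frac1{2k(k+1)}}\,
\exp\left(\pi\sqrt{\frac23\left(1+\frac1{2k(k+1)}\right)n}\right).
\]
\end{theorem}

The main work in \cite{BHMV} is to determine the behavior of $\Gbar{k}(q)$ as $q\to1^-$. A double series is written there as a contour integral against a theta function and transformed by Poisson summation. The integral is then estimated by stationary phase, using an expansion of the quantum dilogarithm and the value of the dilogarithm at $\frac12$. We replace all of these steps by an inequality. Write $(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$, and let
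\[
\phi(q):=\sum_{j\geq0}\frac{q^{j^2}}{(-q^2;q^2)_j}
\]
be Ramanujan's third-order mock theta function. Throughout the paper we set
\[
T:=1+2+\dots+k,\qquad Q:=q^T.
\]

\begin{theorem}\label{T:bounds}
For $k\geq1$ and $0<q<1$,
\[
\phi(Q)\;\leq\;\frac{(q;q)_\infty}{(-Q^2;Q^2)_\infty}\,\Gbar{k}(q)\;\leq\;2.
\]
If $k=1$, then the first inequality is an equality.
\end{theorem}

As $q\to1^-$, the left side tends to $\sum_{j\geq0}2^{-j}=2$. Thus $\Gbar{k}(q)$ is asymptotic to an infinite product whose behavior is classical.

\begin{remarks}\
\begin{enumerate}
\item The identity for $k=1$ is due to \cite{BHMV}, where it is misprinted. The correct form is recorded by Mauth \cite{Mau}, who used it with the Circle Method to find an exact formula for $\pbar{1}(n)$, and hence another proof of Theorem \ref{T:main} for $k=1$. For $k\geq2$, Theorem \ref{T:bounds} appears to be new.
\item To pass from $\Gbar{k}$ to its coefficients, \cite{BHMV} uses a bijection with ``upper'' $k$-run overpartitions to prove monotonicity, and then applies Ingham's Tauberian theorem \cite{Ing}. The arXiv version of \cite{BHMV} quotes that theorem with a hypothesis on the real axis only, whereas in general it also requires a bound in complex sectors \cite{BJM}. We need none of these ingredients, as we prove this step directly.
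\end{enumerate}
\end{remarks}

No result of \cite{BHMV} is assumed below. Apart from textbook analysis, we use only two classical facts, both of which are also used there. The first is the pair of Euler's identities \cite[Corollary 2.2]{And}
\begin{equation}\label{E:Euler}
\frac1{(z;q)_\infty}=\sum_{n\geq0}\frac{z^n}{(q;q)_n},\qquad
(-z;q)_\infty=\sum_{n\geq0}\frac{q^{n(n-1)/2}z^n}{(q;q)_n},
\end{equation}
valid for $|q|<1$, with $|z|<1$ in the former. The second is the estimate
\begin{equation}\label{E:eta}
(e^{-\eps};e^{-\eps})_\infty=\sqrt{\frac{2\pi}{\eps}}\,e^{-\frac{\pi^2}{6\eps}}\bigl(1+O(\eps)\bigr)\qquad(\eps\to0^+),
\end{equation}
which follows from the inversion formula for the eta-function \cite[Theorem 3.1]{Apo}.

Section \ref{S:series} expresses $\Gbar{k}$ through the Taylor coefficients of a single product. Section \ref{S:compare} bounds these coefficients and proves Theorem \ref{T:bounds}. Section \ref{S:asymp} deduces Theorem \ref{T:main}.

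\section{Run combinatorics and generating series}\label{S:series}

\subsection{Sets of runs}

Call a finite set $J$ of nonnegative integers \emph{admissible} if any two of its elements differ by at least $k+1$. Label each run $\ov{j+1},\dots,\ov{j+k}$ of a $k$-run overpartition by $j$. A label is never the size of a part, so the labels form an admissible set $J$, and no non-overlined part lies in $J$. Conversely, the runs given by an admissible set $J$, together with any ordinary partition with no part in $J$, form a $k$-run overpartition. The run labeled $j$ has size $kj+T$, and so
\begin{equation}\label{E:runs}
\Gbar{k}(q)=\sum_{J\text{ admissible}}P_J(q)\prod_{j\in J}Qq^{kj},
\qquad\text{where}\quad
P_J(q):=\prod_{\substack{j\geq1\\ j\notin J}}\frac1{1-q^j}.
\end{equation}

\subsection{A product and a linear functional}

For power series in $z$, define
\[
\Lambda\Bigl(\sum_{n\geq0}c_nz^n\Bigr):=\sum_{n\geq0}c_nQ^{n^2}.
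\]
Inserting such weights is a familiar device (a form of the $q$-Borel transform). Since $(n+1)^2=n^2+2n+1$, we have
\begin{equation}\label{E:shift}
\Lambda\bigl(zf(z)\bigr)=Q\,\Lambda\bigl(f(Q^2z)\bigr).
\end{equation}

\begin{proposition}\label{P:series}
For $|q|<1$,
\[
(q;q)_\infty\Gbar{k}(q)=\Lambda(F),\qquad\text{where}\quad
F(z):=\frac{(zq^{k+1};q^{k+1})_\infty}{(z;q^k)_\infty}.
\]
\end{proposition}

\begin{proof}
The product $F$ is holomorphic for $|z|,|q|<1$, so the series $\Lambda(F)$ converges locally uniformly for $|q|<1$. It therefore suffices to prove the identity in $\Z[[q]]$.

Put $w_0:=1$ and $w_j:=q^{kj}(1-q^j)$ for $j\geq1$. Let $L_j$ be the sum of $\prod_{\ell\in J}Qw_\ell$ over all admissible $J\subset[j,\infty)$. Then $L_0=(q;q)_\infty\Gbar{k}(q)$ by \eqref{E:runs}, and distinguishing whether $j\in J$ gives
\begin{equation}\label{E:rec}
L_j=L_{j+1}+Qw_jL_{j+k+1}\qquad(j\geq0).
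\end{equation}
Now set $F_0:=F$ and
\[
F_j(z):=\frac{(zq^{(k+1)j};q^{k+1})_\infty}{(zq^{kj};q^k)_\infty}\qquad(j\geq1).
\]
Taking out the common factors, we find for all $j\geq0$ that
\[
F_j(z)-F_{j+1}(z)=zw_j\,\frac{(zq^{(k+1)(j+1)};q^{k+1})_\infty}{(zq^{kj};q^k)_\infty}.
\]
Replacing $z$ by $Q^2z=q^{k(k+1)}z$ turns the last quotient into $F_{j+k+1}(z)$. By \eqref{E:shift}, the series $\Lambda(F_j)$ therefore also satisfy \eqref{E:rec}.

Fix $N\geq1$. For $j\geq N$, both $L_j$ and $\Lambda(F_j)$ are congruent to $1$ modulo $q^N$. Downward induction on $j$ gives $L_0\equiv\Lambda(F)\pmod{q^N}$, and $N$ is arbitrary.
\end{proof}

\begin{remark}
Expanding $F$ by \eqref{E:Euler} gives the double series of \cite[Theorem 1.1]{BHMV}. The recurrence \eqref{E:rec} is the counterpart for lower runs of the $q$-difference equation used there, and $F$ and its logarithm appear in the integrand of \cite[Section 3]{BHMV}.
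\end{remark}

\section{Generating series and coefficientwise comparison}\label{S:compare}

In this section $0<q<1$. For real power series in $z$, write $f\preceq g$ if $g-f$ has nonnegative coefficients. The functional $\Lambda$ respects this order, so we look for products on either side of $F$ on which $\Lambda$ can be evaluated. Those with base $Q^2$ are suitable, because \eqref{E:Euler} gives, for $x>0$ and $j\geq0$,
\begin{equation}\label{E:eval}
\Lambda\left(\frac{z^j}{(xz;Q^2)_\infty}\right)
=\sum_{n\geq0}\frac{Q^{(n+j)^2}x^n}{(Q^2;Q^2)_n}
=Q^{j^2}\bigl(-xQ^{2j+1};Q^2\bigr)_\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:bounds}]
We claim that
\begin{equation}\label{E:compare}
\frac1{(1-z)(Qz;Q^2)_\infty}\;\preceq\;F(z)\;\preceq\;\frac1{(Q^{-1}z;Q^2)_\infty}.
\end{equation}
Recall that $-\log(z;q)_\infty=\sum_{m\geq1}\frac{z^m}{m(1-q^m)}$. With $y:=q^m$, the coefficients of $z^m/m$ in the logarithms of the three series are thus
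\[
1+\frac{y^T}{1-y^{2T}},\qquad
\frac1{1-y^k}-\frac{y^{k+1}}{1-y^{k+1}},\qquad
\frac{y^{-T}}{1-y^{2T}}.
\]
The first is positive, and $0\preceq f\preceq g$ implies $e^f\preceq e^g$. So it suffices to show that these three numbers are in nondecreasing order. After multiplying by $1-y^{2T}=1-y^{k(k+1)}$ and subtracting $1$, this reads
\[
y^T\bigl(1-y^T\bigr)\;\leq\;\sum_{\ell=1}^ky^{k\ell}\bigl(1-y^\ell\bigr)\;\leq\;y^{-T}\bigl(1-y^T\bigr).
\]
Substitute the telescoping sum
\[
1-y^T=\sum_{\ell=1}^ky^{\binom\ell2}\bigl(1-y^\ell\bigr).
\]
Both inequalities then hold term by term, since
\[
k\ell-\binom\ell2=k+(k-1)+\dots+(k-\ell+1)
\]
lies between $0$ and $T$. This proves \eqref{E:compare}, with equality on the left if $k=1$.

Now apply $\Lambda$ to \eqref{E:compare}, expanding $1/(1-z)=\sum_{j\geq0}z^j$. All terms are nonnegative, so Proposition \ref{P:series} and \eqref{E:eval} yield
\begin{equation}\label{E:sandwich}
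\sum_{j\geq0}Q^{j^2}\bigl(-Q^{2j+2};Q^2\bigr)_\infty\;\leq\;(q;q)_\infty\Gbar{k}(q)\;\leq\;(-1;Q^2)_\infty,
\end{equation}
again with equality on the left if $k=1$. Divide by $(-Q^2;Q^2)_\infty$.
\end{proof}

The behavior near $q=1$ follows at once. Put
\[
A:=\frac{\pi^2}{6}\left(1+\frac1{4T}\right)=\frac{\pi^2}{6}\left(1+\frac1{2k(k+1)}\right).
\]

\begin{proposition}\label{P:radial}
As $T\eps\to0^+$, we have, with an absolute implied constant,
\[
\Gbar{k}(e^{-\eps})=\sqrt{\frac\eps\pi}\,e^{A/\eps}\bigl(1+O(T\eps)\bigr).
\]
\end{proposition}

\begin{proof}
For $q=e^{-\eps}$ we have
\[
\phi(Q)\geq\sum_{j\geq0}2^{-j}Q^{j^2}\geq\sum_{j\geq0}2^{-j}\bigl(1-j^2T\eps\bigr)=2-6T\eps.
\]
Hence Theorem \ref{T:bounds} gives
\[
\Gbar{k}(q)=\bigl(2+O(T\eps)\bigr)\frac{(Q^4;Q^4)_\infty}{(q;q)_\infty(Q^2;Q^2)_\infty},
\]
and we apply \eqref{E:eta} to each of the three products.
\end{proof}

\begin{remark}
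For fixed $k$, the relative error in \cite[Proposition 3.1]{BHMV} is $O(\eps^{1/2})$.
\end{remark}

\section{Asymptotic behavior of the coefficients}\label{S:asymp}

We extract $\pbar{k}(n)$ by the standard argument for a local limit theorem, as in the work of Hayman \cite{Hay} and B\'aez-Duarte \cite{Bae}; see \cite{FM} for a recent account. It requires some decay of $|\Gbar{k}|$ away from the positive axis. The usual estimate for partition products (compare \cite[Chapter 6]{And}) supplies this, once we check that omitting the parts in $J$ costs only a constant factor in the exponent.

\begin{proposition}\label{P:decay}
For $k\geq1$, $0<\eps\leq1$, and $|\theta|\leq\pi$,
\[
\bigl|\Gbar{k}(e^{-\eps+i\theta})\bigr|\leq\Gbar{k}(e^{-\eps})\exp\left(-\frac{\theta^2}{400\,\eps(\eps^2+\theta^2)}\right).
\]
\end{proposition}

\begin{proof}
The series $\Gbar{k}(q)$ is a sum of terms $q^mP_J(q)$ in which the elements of $J$ differ by at least $3$. For $k\geq2$ this is \eqref{E:runs}. For $k=1$ it holds with $J=\emptyset$, since the left side of \eqref{E:sandwich} then equals $(q;q)_\infty\Gbar{1}(q)$ and has nonnegative integer coefficients. By the triangle inequality, it suffices to prove the bound with such a $P_J$ in place of $\Gbar{k}$.

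Put $r:=e^{-\eps}$ and $d_j:=1-\cos j\theta=2\sin^2(j\theta/2)$, and let $j$ range over positive integers. Keeping only the terms with $m=1$, we have
\[
\log\frac{P_J(r)}{|P_J(re^{i\theta})|}=\sum_{j\notin J}\sum_{m\geq1}\frac{r^{jm}d_{jm}}{m}\geq\sum_{j\notin J}r^jd_j=:S.
\]
Since $j=2(j+1)-(j+2)$ and $|\sin(\alpha\pm\beta)|\leq|\sin\alpha|+|\sin\beta|$,
\[
d_j\leq\bigl(2\sqrt{d_{j+1}}+\sqrt{d_{j+2}}\bigr)^2\leq5(d_{j+1}+d_{j+2}).
\]
The pairs $\{j+1,j+2\}$ with $j\in J$ are disjoint from each other and from $J$. Hence $\sum_{j\in J}r^jd_j\leq5r^{-2}S\leq37S$, and so
\[
38S\geq\sum_{j\geq1}r^jd_j=\frac1{1-r}-\re\frac1{1-re^{i\theta}}
=\frac{\frac12\coth\frac\eps2\,\sin^2\frac\theta2}{\sinh^2\frac\eps2+\sin^2\frac\theta2}
\geq\frac{\theta^2}{\pi^2\eps(\eps^2+\theta^2)}.
\]
The last step uses $\tanh\frac\eps2\leq\frac\eps2$, $\sinh\frac\eps2\leq\eps$, and $\frac{|\theta|}\pi\leq|\sin\frac\theta2|\leq|\theta|$. Finally, $38\pi^2<400$.
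\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\eps:=\sqrt{A/n}$, with $n$ so large that $\eps<1$. For $|\re w|\leq1$, define
\[
M_n(w):=e^{-n\eps^{3/2}w}\,\frac{\Gbar{k}\bigl(e^{-\eps+\eps^{3/2}w}\bigr)}{\Gbar{k}(e^{-\eps})}
=\sum_{m\geq0}\frac{\pbar{k}(m)e^{-m\eps}}{\Gbar{k}(e^{-\eps})}\,e^{(m-n)\eps^{3/2}w}.
\]
Termwise integration gives
\begin{equation}\label{E:Fourier}
\pbar{k}(n)=\frac{\eps^{3/2}}{2\pi}\,e^{n\eps}\,\Gbar{k}(e^{-\eps})\int_{|u|\leq\pi\eps^{-3/2}}M_n(iu)\,du.
\end{equation}

For real $w\in[-1,1]$, Proposition \ref{P:radial} shows that, as $n\to\infty$,
\[
M_n(w)\sim\exp\left(\frac{A}{\eps(1-w\sqrt\eps)}-\frac A\eps-\frac{Aw}{\sqrt\eps}\right)
=\exp\left(\frac{Aw^2}{1-w\sqrt\eps}\right)\longrightarrow e^{Aw^2}.
\]
Since $\pbar{k}(m)\geq0$, we also have $|M_n(w)|\leq M_n(1)+M_n(-1)$. The holomorphic functions $M_n$ are thus uniformly bounded on the strip $|\re w|<1$ and converge on a segment of it. By Vitali's theorem \cite[\S5.21]{Tit} they converge on the whole strip, so $M_n(iu)\to e^{-Au^2}$ for every real $u$. (This is the continuity principle for moment generating functions; compare \cite{Cur}.)

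In the range of integration, $\eps u^2\leq\pi^{2/3}|u|^{4/3}\leq3|u|^{4/3}$. Proposition \ref{P:decay} therefore gives
\[
|M_n(iu)|\leq\exp\left(-\frac{u^2}{400(1+\eps u^2)}\right)\leq\exp\left(-\frac{u^2}{400(1+3|u|^{4/3})}\right),
\]
and the right side is integrable on the real line. By dominated convergence, the integral in \eqref{E:Fourier} tends to $\sqrt{\pi/A}$. Using Proposition \ref{P:radial} once more, we obtain
\[
\pbar{k}(n)\sim\frac{\eps^2}{2\pi\sqrt A}\,e^{n\eps+A/\eps}=\frac{\sqrt A}{2\pi n}\,e^{2\sqrt{An}},
\]
which is the stated formula.
\end{proof}

\begin{remark}
The same proof shows that Theorem \ref{T:main} remains true when $k$ varies with $n$, provided that $k=o(n^{1/4})$. Indeed, in that case $T\eps\to0$, and the constants in Propositions \ref{P:radial} and \ref{P:decay} do not depend on $k$. Since $\pi^2/6<A\leq5\pi^2/24$, it suffices to run the argument along subsequences on which $A$ converges.
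\end{remark}

\end{document}
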